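\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\UG}{\mathsf{UG}}
\newcommand{\MLin}{\mathsf{Max}\textrm{-}\mathsf{2Lin}}
\newcommand{\UNSAT}{\mathsf{UNSAT}}
\newcommand{\LP}{\mathsf{LP}^\star}
\newcommand{\Ins}{\mathfrak I}
\newcommand{\ee}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Exp}{\mathbb E}

\title{Approximating Unique Games by Majority Vote\\ in Low Diameter Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Alev and Lau. If a $\MLin_k$ instance on a $K_r$-minor free graph has an assignment violating an $\ee$ fraction of the constraints, then one violating an $O(r\ee)$ fraction can be found in polynomial time, and on graphs of genus $g$ the bound is $O(\ee\log g)$.

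Our rounding is a majority vote. A linear program of polynomial size gives each vertex a distribution over its offsets from the center of its cluster, and the vertex takes the most likely offset. We also prove the low diameter decomposition that this requires, by one argument for both graph classes, in which a count of records replaces the usual potential function. A randomized vote extends both bounds to general Unique Games, where the earlier guarantees independent of the graph size and the alphabet size were proportional to $\sqrt{\ee}$.
\end{abstract}

\section{Introduction}

An instance $\Ins=(G,\Pi)$ of Unique Games with alphabet size $k$, written $\UG_k$, consists of a graph $G=(V,E)$ on $n$ vertices and a permutation $\pi_{uv}$ of $[k]$ for each edge, with $\pi_{vu}=\pi_{uv}^{-1}$. An assignment $x:V\to[k]$ violates the edge $uv$ if $x(v)\ne\pi_{uv}(x(u))$. We allow edge costs $c_e\ge0$ that sum to one, and measure fractions of constraints by cost. The least fraction that an assignment can violate is $\UNSAT(\Ins)$. In the $\MLin_k$ problem, the alphabet is $\ZZ_k$ and every $\pi_{uv}$ is a translation. The case in which $k=2$ and every $\pi_{uv}$ swaps the two labels is {\sf Min-Uncut}.

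Khot~\cite{Khot} conjectured that, for each $\ee>0$ and large enough $k$, it is $\mathbf{NP}$-hard to tell $\UNSAT(\Ins)\le\ee$ from $\UNSAT(\Ins)\ge1-\ee$. The conjecture is equivalent to its restriction to $\MLin_k$~\cite{KKMO}, and a recent preprint announces a proof~\cite{UGT}. On the algorithmic side, when $\UNSAT(\Ins)=\ee$, one can efficiently find an assignment whose violated fraction is $O(\sqrt{\ee\log n})$~\cite{Trevisan,GT}, $O(\ee\log n)$~\cite{GT}, $O(\sqrt{\ee\log k})$~\cite{CMM0} or $O(\ee\sqrt{\log n\log k})$~\cite{CMM}. Each of these bounds grows with $n$ or with $k$.

Alev and Lau~\cite{AL} removed both dependences for constraint graphs that exclude a minor or have bounded genus. Our aim is to find a simpler proof of their result.

\subsection{Our Results}

The main theorem of~\cite{AL} is the following. Throughout, $\log g$ stands for $\log(g+2)$.

\begin{theorem}[\cite{AL}]\label{thm:lin}
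There is an LP-based randomized polynomial time algorithm that, given a $\MLin_k$ instance with $\UNSAT(\Ins)=\ee$, finds an assignment violating an $O(r\ee)$ fraction of the constraints if $G$ is $K_r$-minor free, and an $O(\ee\log g)$ fraction if $G$ has genus at most $g$.
\end{theorem}

\begin{corollary}[\cite{AL}]
{\sf Min-Uncut} can be approximated within a factor $O(r)$ in $K_r$-minor free graphs, and within a factor $O(\log g)$ in graphs of genus $g$.
\end{corollary}

The original proof has two parts, and we simplify both.

The first part is the rounding. Alev and Lau recast the problem as hitting all inconsistent cycles, solve an exponentially large LP with a separation oracle, and delete the long edges. They then show, by inductively shortcutting a walk, that no inconsistent cycle fits in a cluster of small diameter. We do not consider cycles at all. Our LP has polynomial size, and the analysis of the rounding is the few lines of Lemma~\ref{lem:majority}.

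The second part is a pair of low diameter decomposition theorems, which Alev and Lau quote from~\cite{AGGNT,LS}. The one for minors is proved with a potential function and a martingale, and the one for genus works with an embedding of the graph. We give a single short proof of both, which needs none of these.

The vote also applies to arbitrary permutations, where it gives a bound that is, to our knowledge, new.

\begin{theorem}\label{thm:ug}
Both bounds of Theorem~\ref{thm:lin} hold for every $\UG_k$ instance.
\end{theorem}

For general Unique Games, Alev and Lau obtained $O(r\sqrt\ee)$ and $O(\sqrt{\ee\log g})$, and Filtser~\cite{Filtser} improved the former to $O(\sqrt{r\ee})$. Theorem~\ref{thm:ug} implies all three bounds, because $\min(1,z)\le\sqrt z$.

We take $r$ or $g$ as part of the input, and we bound the expected violated cost by a multiple of the LP value. By Markov's inequality, a run is within twice this bound with probability at least $1/2$, so we can repeat until this happens.

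\subsection{Related Work}

Trevisan~\cite{Trevisan} introduced the plan of cutting a Unique Games instance into pieces of small diameter and labeling each piece from a center. From~\cite{AL} we keep the idea of decomposing the constraint graph itself, with LP values as lengths. Our relaxations are fragments of the Sherali--Adams hierarchy~\cite{SA}. Conditioning on the label of one vertex is the basis of propagation rounding~\cite{AKKSTV,BRS}. Completing a partial labeling by independent repetition is due to Kleinberg and Tardos~\cite{KT}, and it was used for Unique Games in~\cite{CMM}.

Low diameter decompositions of minor free graphs begin with Klein, Plotkin and Rao~\cite{KPR}. Our construction follows Abraham, Gavoille, Gupta, Neiman and Talwar~\cite{AGGNT}, who grow random balls around skeletons obtained from Andreae's pursuit strategy~\cite{Andreae}. Using untruncated exponential radii and retrying after a failure is from the full version of~\cite{Filtser}. Our skeletons are modeled on the partitions of $K_{s,t}$-minor free graphs by van den Heuvel and Wood~\cite{HW}. What we add is the counting argument in Lemma~\ref{lem:records}. Conroy and Filtser~\cite{CF} have obtained the optimal parameter $O(\log r)$ by a more involved construction, so our contribution to this topic is a proof and not a better bound.

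\subsection{Organization}

Section~\ref{sec:ldd} states the decomposition theorem. Section~\ref{sec:lin} deduces Theorem~\ref{thm:lin}, and a reader who accepts the decompositions quoted in~\cite{AL} can stop there. Section~\ref{sec:decomp} proves the decomposition theorem, and Section~\ref{sec:ug} proves Theorem~\ref{thm:ug}.

\section{Low Diameter Graph Decompositions}\label{sec:ldd}

Given edge lengths $w_e\ge0$, we write $d$ for the shortest path distance in $G$, and $d_U$ for the distance in the induced subgraph $G[U]$.

\begin{definition}
A graph $G$ is \emph{$\beta$-decomposable} if, for all lengths $w$ and all $\Delta>0$, we can sample in expected polynomial time a partition of $V$ into clusters such that
\begin{enumerate}
\item $d(u,v)\le\Delta$ whenever $u$ and $v$ lie in the same cluster, and
\item each edge $e$ joins two different clusters with probability at most $\beta w_e/\Delta$.
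\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:ldd}
Every $K_{s,t}$-minor free graph is $O(s+\log t)$-decomposable.
\end{theorem}

This one statement covers both graph classes.

\begin{corollary}[\cite{AGGNT,LS}]\label{cor:ldd}
Every $K_r$-minor free graph is $O(r)$-decomposable, and every graph of genus at most $g$ is $O(\log g)$-decomposable.
\end{corollary}

\begin{proof}
Contracting a perfect matching of $K_{r,r}$ gives $K_r$, so a $K_r$-minor free graph is $K_{r,r}$-minor free. By Euler's formula, a bipartite graph of genus at most $g$ on $N\ge3$ vertices has at most $2N-4+4g$ edges. The graph $K_{3,4g+3}$ exceeds this bound, so it is not a minor of any graph of genus at most $g$.
\end{proof}

\section{\texorpdfstring{$\MLin_k$}{Max-2Lin}}\label{sec:lin}

\subsection{Linear Programming Relaxation}

We use a length $w_e$ for each edge and, for all $o,v\in V$, a probability distribution $p_{o,v}$ on $\ZZ_k$ that stands for the offset $x(v)-x(o)$.
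\begin{equation}\tag{LP-2Lin}\label{lp:lin}
\begin{aligned}
\LP=\min\ &\sum_{e\in E}c_ew_e\\
\text{subject to}\quad
&p_{o,o}(0)=1 &&\forall o\in V,\\
&|p_{o,u}(a)-p_{o,v}(\pi_{uv}(a))|\le w_{uv} &&\forall o\in V,\ uv\in E,\ a\in\ZZ_k.
\end{aligned}
\end{equation}
Given an assignment $x$, let $p_{o,v}$ be the point mass at $x(v)-x(o)$, and let $w_e$ be $1$ if $x$ violates $e$ and $0$ otherwise. This solution is feasible, because subtracting $x(o)$ from all labels preserves every satisfied constraint. Hence $\LP\le\ee$.

\subsection{Proof Overview}

The distribution $p_{o,v}$ is concentrated on one label when $v=o$, and it changes slowly along edges. So every vertex near $o$ has a clear majority label, and the majorities at the two ends of a short edge have to agree.

\subsection{Rounding Algorithm}

\begin{algo}[$\MLin_k$]\label{alg:lin}
Take an optimal solution $(w,p)$ of \eqref{lp:lin}.
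\begin{enumerate}
\item Sample a partition of $G$ with lengths $w$ and $\Delta=1/4$.
\item In each cluster, choose any vertex $o$, and give each vertex $v$ of the cluster a label $x(v)$ that maximizes $p_{o,v}$.
\end{enumerate}
\end{algo}

\subsection{Main Lemma}

\begin{lemma}\label{lem:majority}
If $x$ violates an edge $uv$ with both ends in one cluster, then $w_{uv}\ge1/2$.
\end{lemma}

\begin{proof}
Let $o$ be the vertex chosen in the cluster. The function $z\mapsto\max_a p_{o,z}(a)$ equals $1$ at $o$ and changes by at most $w_e$ along each edge $e$ of $G$, so it is at least $3/4$ on the cluster. Since $\pi_{uv}(x(u))$ is not the majority label of $v$,
\[
w_{uv}\ \ge\ p_{o,u}(x(u))-p_{o,v}(\pi_{uv}(x(u)))\ \ge\ \tfrac34-\tfrac14.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}

Let $G$ be $\beta$-decomposable. An edge $e$ joins two clusters with probability at most $4\beta w_e$. By Lemma~\ref{lem:majority}, any other violated edge has $2w_e\ge1$. So each edge is violated with probability at most $(4\beta+2)w_e$, and the expected violated cost is at most $(4\beta+2)\LP\le(4\beta+2)\ee$. Corollary~\ref{cor:ldd} gives $\beta=O(r)$ and $\beta=O(\log g)$ in the two cases. \qed

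\section{Decomposing \texorpdfstring{$K_{s,t}$}{Kst}-Minor Free Graphs}\label{sec:decomp}

\subsection{Proof Overview}

We carve $G$ into regions, each a ball of random radius around a skeleton made of a few shortest paths. The skeletons are chosen so that every remaining component is adjacent to at most $s$ regions. The main lemma deduces that the expected distance from a vertex to its skeleton is at most $s$, and the vertices close to a few shortest paths are easy to cluster.

This handles each vertex with probability at least $1/2$, which suffices by the following lemma. Suppose that each edge carries a constraint on the labels of its ends. A partial labeling of the vertices \emph{breaks} an edge if it labels exactly one end, or if it labels both ends and violates the constraint.

\begin{lemma}[after \cite{KT}]\label{lem:repeat}
Let $f$ be a random partial labeling that labels each vertex with probability at least $1/2$. Draw independent copies of $f$ until all vertices are labeled, and let each vertex keep its first label. Then the expected number of copies is at most $2n$, and each edge $e$ is violated with probability at most $2\,\Pp[f\text{ breaks }e]$.
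\end{lemma}

\begin{proof}
Each vertex waits for at most two copies in expectation. If $e$ ends up violated, then it is broken by the first copy that labels at least one of its ends. That copy is distributed as $f$ conditioned on an event of probability at least $1/2$.
\end{proof}

\subsection{Decomposition Algorithm}

Let $G$ be $K_{s,t}$-minor free. We identify vertex sets with the subgraphs they induce. The skeletons come from the next lemma.

\begin{lemma}\label{lem:skeleton}
Let $C,Q_1,\dots,Q_s$ be disjoint connected sets, with $C$ adjacent to every $Q_i$. In polynomial time we can find a connected set $X=P_1\cup\dots\cup P_m\subseteq C$, with $1\le m\le st$, such that
\begin{enumerate}
\item[(a)] no component of $C\setminus X$ is adjacent to every $Q_i$, and
\item[(b)] each $P_j$ is a shortest path in some set $U_j$ with $C\setminus(P_1\cup\dots\cup P_{j-1})\subseteq U_j\subseteq C$.
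\end{enumerate}
\end{lemma}

\begin{proof}
Start with $X=\emptyset$. While some component of $U=C\setminus X$ is adjacent to every $Q_i$, pick a vertex $o$ in that component. If $X\ne\emptyset$, pick $o$ adjacent to $X$, which is possible as $C$ is connected. For each $i$, add to $X$ a shortest path in $U$ from $o$ to a neighbor of $Q_i$, and let $U_j=U$ for these $s$ paths. Each iteration adds a connected set that is adjacent to every $Q_i$ and disjoint from the sets added before. As $G$ has no $K_{s,t}$ minor, there are fewer than $t$ iterations.
\end{proof}

Put $L=4s+\ln t$. The radii $R$ and $\rho_j$ below are independent exponential random variables of mean one. Such a variable satisfies
\begin{equation}\label{eq:exp}
\Pp[R\ge z+\delta]\ \ge\ e^{-\delta}\,\Pp[R\ge z]\qquad\text{for all real $z$ and all $\delta\ge0$.}
\end{equation}

\begin{algo}[Partial clustering]\label{alg:ldd}
While some vertices remain, take a component $C$ of the remaining graph and do the following.
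\begin{enumerate}
\item If $C$ is adjacent to $s$ earlier regions, apply Lemma~\ref{lem:skeleton} to them to get the \emph{skeleton} $X$. If it is adjacent to fewer, let $X=P_1$ be any one vertex of $C$, and let $U_1=C$.
\item Draw $R$, and remove the \emph{region} $B=\{v\in C: d_C(v,X)\le R\}$.
\item For $j=1,\dots,m$, draw $\rho_j$, and let the \emph{strip} $S_j$ consist of the vertices $v\in B$ that lie in no earlier strip and have $d_{U_j}(v,P_j)\le L+\rho_j$.
\item For each $j$ with $\rho_j\le L$, let $o_j$ be an end of $P_j$, draw $\theta$ uniformly from $[0,1)$, and split $S_j$ into clusters according to the value of $\lfloor d_{U_j}(o_j,v)+\theta\rfloor$.
\end{enumerate}
\end{algo}

Each region is connected, since its skeleton is. Each remaining component is adjacent to at most $s$ regions. Indeed, a component of $C\setminus B$ gains only $B$, and if $C$ was already adjacent to $s$ regions, then it loses one of them by (a). So Step~1 is well defined. In Step~3, the paths $P_1,\dots,P_{j-1}$ are covered by the first $j-1$ strips, so by (b) all vertices of $B$ outside these strips lie in $U_j$.

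\subsection{Main Lemma}

\begin{lemma}\label{lem:records}
Fix a vertex $v$, and let $C$ and $X$ be the component and the skeleton in the iteration that removes $v$. Then $\Exp[d_C(v,X)]\le s$.
\end{lemma}

\begin{proof}
Number the iterations whose component contains $v$ as $i=1,\dots,\tau$, and write $C_i,X_i,R_i,B_i$ for their data. Put
\[
h_i=d_{C_i}(v,X_i)\qquad\text{and}\qquad y_i=h_i-R_i,
\]
so that $y_i>0$ for $i<\tau$ and $y_\tau\le0$. Call $i<\tau$ a \emph{record} if $y_i<y_j$ for all $j$ with $i<j<\tau$. We bound the number of records from both sides.

\emph{There are at most $s$ records.} It suffices to show that $B_i$ is adjacent to $C_\tau$ for every record $i$. Follow a shortest path in $C_i$ from $v$ to $X_i$, and let $W$ be its part before it first enters $B_i$. Then $W\subseteq C_{i+1}$, and every vertex of $W$ is at distance less than $h_i-R_i=y_i$ from $v$ along $W$. Suppose that $W\subseteq C_j$, where $i<j<\tau$. If $B_j$ met $W$, we would have $h_j<y_i+R_j$, that is, $y_j<y_i$. So $B_j$ misses $W$, and $W\subseteq C_{j+1}$. By induction $W\subseteq C_\tau$, and the last vertex of $W$ has a neighbor in $B_i$.

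\emph{The expected number of records is at least $\Exp[h_\tau]$.} Condition on the process up to and including $R_i$, with $y_i>0$. Then $i$ is a record exactly when the first $j>i$ with $y_j\le y_i$ has $y_j\le0$. At each iteration $j>i$, given everything before $R_j$, inequality~\eqref{eq:exp} says that $\Pp[y_j\le0]\ge e^{-y_i}\,\Pp[y_j\le y_i]$. Summing over the possible first $j$, we see that $i$ is a record with probability at least $e^{-y_i}$. Now average over $R_i$. Given any history $H$ that reaches iteration $i$ and stops just before $R_i$ is drawn,
\[
\Pp[i\text{ is a record}\mid H]\ \ge\ \int_0^{h_i}e^{-(h_i-z)}\,e^{-z}\,dz\ =\ h_ie^{-h_i}\ =\ h_i\,\Pp[\tau=i\mid H].
\]
Taking expectations and summing over $i$ gives $s\ge\Exp[\text{number of records}]\ge\Exp[h_\tau]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ldd}}

Scale the lengths so that $\Delta=9L$. We view the output of Algorithm~\ref{alg:ldd} as a partial labeling by cluster names, where every edge asks for equal labels, and check three properties.

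\emph{Clusters have diameter at most $\Delta$.} Let $u,v$ lie in one cluster of $S_j$, and measure distances in $U_j$. There are $u',v'\in P_j$ within distance $2L$ of $u,v$ respectively. As $P_j$ is a shortest path from $o_j$,
\[
d_{U_j}(u',v')=|d_{U_j}(o_j,u')-d_{U_j}(o_j,v')|\le4L+1.
\]
Hence $d(u,v)\le8L+1\le\Delta$.

\emph{Each vertex $v$ is labeled with probability at least $1/2$.} Consider the iteration that removes $v$. By Lemma~\ref{lem:records}, $d_C(v,X)>L$ with probability at most $s/L\le1/4$. Some $\rho_j$ exceeds $L$ with probability at most $st\,e^{-L}=se^{-4s}\le1/4$. Suppose that neither happens. Follow a shortest path in $C$ from $v$ to $X$ up to its first vertex in $X$, and let $j$ be the least index for which $P_j$ contains that vertex. By (b), the path lies in $U_j$. So $v$ belongs to one of $S_1,\dots,S_j$, and it is labeled in Step~4.

\emph{Each edge $uv$ is broken with probability at most $3w_{uv}$.} A broken edge has its ends separated in Step~2, 3 or~4. In Step~2, the values of $d_C(\cdot,X)$ at $u$ and $v$ differ by at most $w_{uv}$. So by~\eqref{eq:exp}, the first region to take one of $u,v$ misses the other with probability at most $1-e^{-w_{uv}}\le w_{uv}$. If both ends lie in one region, the same argument with $d_{U_j}(\cdot,P_j)-L$ applies to the first strip that takes one of them. If both lie in one strip, then Step~4 separates them with probability at most $|d_{U_j}(o_j,u)-d_{U_j}(o_j,v)|\le w_{uv}$.

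Now apply Lemma~\ref{lem:repeat}, with new cluster names in each copy. Every final cluster is a subset of a cluster of one copy, so its diameter is at most $\Delta$. An edge $e$ joins two clusters with probability at most $6w_e=54L\,w_e/\Delta$. Thus $G$ is $54L$-decomposable. \qed

\section{General Unique Games}\label{sec:ug}

\subsection{Linear Programming Relaxation}

For arbitrary permutations, we can no longer shift the label of $o$ to zero, so the LP keeps track of it. For each $o\in V$ there is a probability distribution $q_o$ on $[k]$, and $p_{o,v}(a,b)\ge0$ stands for the event that $x(o)=a$ and $x(v)=b$.
\begin{equation}\tag{LP-UG}\label{lp:ug}
\begin{aligned}
\LP=\min\ &\sum_{e\in E}c_ew_e\\
\text{subject to}\quad
&p_{o,o}(a,a)=q_o(a)=\sum_b p_{o,v}(a,b) &&\forall o,v\in V,\ a\in[k],\\
&\sum_{a,b}|p_{o,u}(a,b)-p_{o,v}(a,\pi_{uv}(b))|\le2w_{uv} &&\forall o\in V,\ uv\in E.
\end{aligned}
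\end{equation}
With one auxiliary variable for each absolute value, this is an LP of polynomial size. As before, an assignment gives a feasible solution made of indicators, so $\LP\le\ee$.

\subsection{Proof Overview}

We guess the label of $o$ and take a vote conditioned on this guess. A vertex near $o$ may now lack a clear majority, with constant probability. Counting its edges as violated would force us to take $\Delta$ small, and would lead to a bound proportional to $\sqrt\ee$. Instead, the vertex waits for the next guess.

\subsection{Rounding Algorithm}

Take an optimal solution of \eqref{lp:ug}. For $o\in V$, define a random partial labeling $f_o$ as follows. Draw $a$ from $q_o$ and, independently, $\theta$ uniformly from $[1/2,1)$, and set
\[
f_o(v)=b\qquad\text{if}\qquad p_{o,v}(a,b)>\theta\,q_o(a).
\]
Since $\theta\ge1/2$, at most one $b$ qualifies. Since $\theta<1$, the vertex $o$ is always labeled.

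\begin{algo}[$\UG_k$]\leavevmode
\begin{enumerate}
\item Sample a partition of $G$ with lengths $w$ and $\Delta=1/8$.
\item In each cluster, choose any vertex $o$. Draw independent copies of $f_o$, and give each vertex of the cluster the first label it receives.
\end{enumerate}
\end{algo}

\subsection{Proof of Theorem~\ref{thm:ug}}

If $f_o$ breaks an edge $uv$ of $G$, then for some $b$ exactly one of $f_o(u)=b$ and $f_o(v)=\pi_{uv}(b)$ holds. This puts $\theta q_o(a)$ between $p_{o,u}(a,b)$ and $p_{o,v}(a,\pi_{uv}(b))$. As $\theta$ has density $2$,
\[
\Pp[f_o\text{ breaks }uv]\ \le\sum_{a:\,q_o(a)>0}q_o(a)\sum_b\frac{2\,|p_{o,u}(a,b)-p_{o,v}(a,\pi_{uv}(b))|}{q_o(a)}\ \le\ 4w_{uv}.
\]
If $f_o$ leaves $v$ unlabeled, then it breaks an edge on a fixed shortest path from $o$ to $v$. For $v$ in the cluster of $o$, this has probability at most $4d(o,v)\le1/2$. So Lemma~\ref{lem:repeat} applies to the cluster, and each edge $e$ inside it is violated with probability at most $8w_e$.

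If $G$ is $\beta$-decomposable, then $e$ joins two clusters with probability at most $8\beta w_e$. The expected violated cost is therefore at most $8(\beta+1)\LP\le8(\beta+1)\ee$, and Corollary~\ref{cor:ldd} finishes the proof. \qed

\section{Discussions and Open Problems}

Our roundings use nothing about $G$ except that it is $\beta$-decomposable. Every graph on $n$ vertices is $K_{1,n}$-minor free, so Theorem~\ref{thm:ldd} and Section~\ref{sec:ug} also recover the $O(\ee\log n)$ bound of Gupta and Talwar~\cite{GT}. The padded decomposition theorem of Conroy and Filtser~\cite{CF} implies that $K_r$-minor free graphs are $O(\log r)$-decomposable. Quoting it in place of Corollary~\ref{cor:ldd} improves $O(r\ee)$ to $O(\ee\log r)$ in Theorems~\ref{thm:lin} and~\ref{thm:ug}.

We leave two questions. Does the $O(\log r)$ decomposition have a proof as short as the one in Section~\ref{sec:decomp}? Can a semidefinite relaxation give an $O(\sqrt{\log r})$-approximation for {\sf Min-Uncut} in $K_r$-minor free graphs?

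\end{document}
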